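\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=1.2in]{geometry}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bv}{\mathbf{v}}
\DeclareMathOperator{\rk}{rank}

\newtheorem{thm}{Theorem}
\newtheorem{result}{Result}[section]
\newtheorem{prp}[result]{Proposition}
\newtheorem{lem}[result]{Lemma}

\title[Prescribed residues in arbitrary graphs]{A note on large induced subgraphs with prescribed residues in arbitrary graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Conjectures going back to Alon, Caro and Scott predict that for every $q\ge2$, each $n$-vertex graph has an induced subgraph of order $\Omega_q(n)$ with all degrees $0$ modulo $q$, and (if no vertex is isolated) one with all degrees $1$ modulo $q$. For $q\ge3$, the bounds in the literature for general graphs appear to be only logarithmic. For every odd prime $q$ and both residues, we obtain order $\exp(\Omega_q((\log n)^{1/10}))$. The linear conjectures remain open.
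\end{abstract}

\maketitle

\section{Introduction}

For a graph $G$, a modulus $q$ and a residue $r$, let $f(G,r,q)$ denote the largest number of vertices in an induced subgraph of $G$ whose degrees are all congruent to $r$ modulo $q$.

The modulus $2$ is well understood. Every $n$-vertex graph has $f(G,0,2)\ge n/2$, by a theorem of Gallai (see \cite[Exercise~5.17]{lovasz}). When $\delta(G)\ge1$, work of Caro \cite{caro} and Scott \cite{scott} was followed by the proof of Ferber and Krivelevich \cite{fk} that $f(G,1,2)=\Omega(n)$, and Zeng \cite{zeng} has since obtained $n/5$.

It is conjectured that every modulus behaves in the same way: $f(G,0,q)=\Omega_q(n)$ always, and $f(G,1,q)=\Omega_q(n)$ when $\delta(G)\ge1$ (see \cite{caro,scott2,fhk}). This is known for dense random graphs \cite{fhk} (see also \cite{bpst}). For bipartite graphs the residue $0$ is trivial and the residue $1$ was handled by Scott \cite{scott2}, whose constant was sharpened by Hunter:

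\begin{thm}\cite[Theorem~2]{hunter}
If $G$ is an $n$-vertex bipartite graph with $\delta(G)\ge1$, then $f(G,1,q)=\Omega(n/q)$.
\end{thm}

\noindent These results rely on randomness of the graph or on a large independent set. For arbitrary graphs and $q\ge3$, we know of no published bound beyond the $\Omega(\log n)$ supplied by Ramsey's theorem.

We do not reach the conjectured linear bounds. For prime moduli, we prove a bound that exceeds every power of $\log n$.

\begin{thm}\label{main}
For every odd prime $p$ there is $c>0$ such that the following holds for all large $n$. Every $n$-vertex graph $G$ satisfies
\[f(G,0,p)\ge \exp\big(c(\log n)^{1/10}\big).\]
If $\delta(G)\ge1$, then the same bound holds for $f(G,1,p)$.
\end{thm}

\noindent In the proofs of Scott and Hunter, a random subset of one side equidistributes the degrees on the other side, and layers of vertices reserved from nested minimal dominating sets correct the remaining degrees. In a general graph the correcting vertices span edges and need correcting themselves. When equidistribution is fast enough, we show that two random sets can correct one another. When it never is, we find submatrices of low rank in the adjacency matrix. We then take successive minimal \emph{spanning} sets, which resemble the reserved layers and feed into a Chevalley--Warning argument.\footnote{Such arguments were applied to degrees of (not necessarily induced) subgraphs by Alon, Friedland and Kalai \cite{afk}.}

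\section{Proof of Theorem 2}

Fix an odd prime $p$, on which all constants may depend. Logarithms are natural, and $\chi(x)=\exp(2\pi\sqrt{-1}\,x/p)$. We write $A$ for the adjacency matrix of $G$ over $\F_p$, and $A[X,Y]$ for its submatrices. A vertex set $U$ is \emph{balanced} if $p$ divides $|U|$ and all degrees of $G[U]$ are congruent to each other modulo $p$.

Let $X,T$ be finite sets and let $(u_x)_{x\in X}$ be vectors in $\F_p^T$. When $X,T$ are vertex sets, we always take $u_x=A[x,T]$. For a probability measure $\mu$ on $X$, put $\hat\mu(\xi)=\E_{x\sim\mu}\chi(\xi\cdot u_x)$. For $V\subset T$, identify $\F_p^V$ with the vectors supported on $V$. We say that $\mu$ \emph{mixes on $V$ in $j$ steps} if
\[\sum_{\xi\in\F_p^V}|\hat\mu(\xi)|^{2j}\le2.\]
By Parseval, this sum equals $p^{|V|}\sum_z\P(\sigma=z)^2$, where $\sigma$ is the restriction to $V$ of the sum of $j$ independent samples $u_x$.

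We use four propositions, which are proved in the later sections. The first two produce balanced sets.

\begin{prp}\label{lowrank}
There is $C_1$ with the following property. Let $M,R\ge1$, and let $P_1,\dots,P_{2M}$ be disjoint vertex sets of size at least $(R+1)^{C_1}$. If $\rk A[P_i,\bigcup_{j\ne i}P_j]\le R$ for every $i$, then $G$ has a balanced set of size at least $M$.
\end{prp}

\begin{prp}\label{mix}
There is $C_2$ such that the following holds for all large $b$. Let $X,V$ be disjoint vertex sets with $|V|=b$. If some probability measure on $X$ mixes on $V$ in $j\le b/(C_2\log^2b)$ steps, then $G$ has a balanced set of size at least $b/C_2$.
\end{prp}

The other two show that a failure to mix forces low rank. In both, $x_1,\dots,x_a$ are independent uniform elements of $X$.

\begin{prp}\label{conc}
There is $C_3$ with the following property. Let $|T|=b\ge3$, $K\ge1$ and $2K\le a\le b$. Suppose that for every $V\subset T$ with $|V|\ge a$, no probability measure on $X$ mixes on $V$ in $\lfloor|V|/K\rfloor$ steps. Then $u_{x_1}+\dots+u_{x_a}$ takes some value with probability at least $e^{-La}$, where $L=C_3K\log^3b$.
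\end{prp}

\begin{prp}\label{struct}
There is $C_4$ with the following property. Let $L\ge1$, $\ell=\log|X|\ge C_4L^2$ and $a\ge C_4L$. If $u_{x_1}+\dots+u_{x_a}$ takes some value with probability at least $e^{-La}$, then some subspace of dimension at most $C_4a\ell^4$ contains $u_x$ for at least $|X|^{1/4}$ elements $x\in X$.
\end{prp}

Together they give the following.

\begin{prp}\label{bal}
There is $C$ such that for all large $M$, every graph on at least $\exp(C\log^{10}M)$ vertices has a balanced set of size at least $M$.
\end{prp}

\begin{proof}
We may assume that $G$ has exactly $n=\lceil\exp(C\log^{10}M)\rceil$ vertices. Set
\[a=M^2,\qquad N=\lceil M^{5C_1}\rceil,\qquad b=NM^5,\qquad K=C_2\log^2b.\]
Suppose there are disjoint vertex sets $X,V$ with $a\le|V|\le b$, and a measure on $X$ that mixes on $V$ in $\lfloor|V|/K\rfloor$ steps (call this Case 1). Then Proposition~\ref{mix} gives a balanced set of size at least $a/C_2\ge M$.

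Otherwise (Case 2), we claim that every vertex set $Y$ with $|Y|\ge n/2$ has disjoint subsets $P,Y'$ with
\[|P|=N,\qquad |Y'|\ge|Y|-\frac{n}{4M},\qquad \rk A[P,Y']\le M^3.\]
Consider pairs $(P,W)$, where $P\subset Y$ has size $N$ and $W\le\F_p^P$ has dimension at most $M^3$. Call the pair \emph{bad} if $A[P,y]\notin W$ for more than $|Y|/(8M)$ vertices $y\in Y$. There are at most $n^Np^{NM^3}$ pairs. For a bad pair, a random $b$-subset $T\subset Y$ has $A[P,y]\in W$ for all $y\in T$ with probability at most $e^{-NM^4/8}$. So we may fix a $T$ for which this happens for no bad pair.

Let $X=Y\setminus T$. Proposition~\ref{conc} applies, with $L=O(\log^5M)$. If $C$ is large then $\log|X|\ge C_4L^2$, so Proposition~\ref{struct} gives $P\subset X$ of size $N$ with $\rk A[P,T]\le M^3$. Let $W$ be the column space of $A[P,T]$. Then $(P,W)$ is not bad, and $Y'=\{y\in Y\setminus P:A[P,y]\in W\}$ proves the claim.

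Starting from $Y=V(G)$, apply the claim $2M$ times, each time replacing $Y$ by $Y'$. This yields disjoint sets $P_1,\dots,P_{2M}$ of size $N$ with $\rk A[P_i,P_j]\le M^3$ whenever $i<j$. By symmetry the same holds when $i>j$. Proposition~\ref{lowrank} with $R=M^5-1$ finishes the proof.
\end{proof}

It remains to shift the common residue.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $M=\lceil\exp(c(\log n)^{1/10})\rceil$ with $c$ small. Suppose that $\Delta(G)\le n^{1/3}$. Greedy choice gives an independent set of size at least $M$ and, if $\delta(G)\ge1$, an induced matching with at least $n^{1/3}/4\ge M$ edges.

So take a vertex $w$ of degree $n'>n^{1/3}$, and let $G'=G[N(w)]$. If $G'$ has a clique of size $M+p$, then suitable subcliques serve for both residues. If it has an independent set of size $M+p$, then that set serves for the residue $0$, and a star centred at $w$ serves for the residue $1$. Assume that it has neither.

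Let $H$ consist of $p$ disjoint edges and one more vertex joined to all of their ends. Erd\H{o}s and Hajnal \cite{eh} proved that a $k$-vertex graph with no induced $H$ has a clique or independent set of size $\exp(\Omega_H(\sqrt{\log k}))$. Hence, for some $n_0=\exp(O(\log^2M))=n^{o(1)}$, every $n_0$ vertices of $G'$ contain an induced $H$. By averaging, $G'$ has at least $(n'/n_0)^{2p+1}$ induced copies of $H$. Thus some induced matching $Q$ with $p$ edges has at least $n'/n_0^{2p+1}\ge n^{1/4}$ common neighbours.

By Proposition~\ref{bal}, these common neighbours contain a balanced set $U$ with $|U|\ge M$. Say its degrees are congruent to $\lambda$. For the residue $0$, add to $U$ one end of each of $k$ edges of $Q$, where $k\equiv-\lambda$. For the residue $1$, add both ends of $k$ edges of $Q$, where $2k\equiv1-\lambda$. Since $p$ divides $|U|$, the added vertices also have the required degrees.
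\end{proof}

\section{Proof of Proposition 2.1}

Put $D=4p^2$. Let $t$ be the Ramsey number $R(p,p)$, and let $D'=2D\binom tp$.

Fix $i$. By the rank hypothesis there are vectors $u_v\in\F_p^R$ $(v\in P_i)$ such that, for each $w$ in another set $P_j$, the entry $A(v,w)$ is a linear function of $u_v$. By a \emph{polynomial} on tuples of vertices of $P_i$ we mean a polynomial in the coordinates of the corresponding vectors.

Let $\Phi(v)$ list all monomials in $u_v$ of degree at most $D'$. For $s=1,\dots,t$ in turn, let $B_s$ be a minimal subset of $P_i\setminus\bigcup_{s'<s}B_{s'}$ whose image under $\Phi$ spans the image of that whole set. Each $B_s$ has size at most $(R+1)^{D'}$, so for large $C_1$ some vertex $\bar v_i\in P_i$ is left over. Then $\Phi(\bar v_i)$ lies in the span of $\Phi(B_s)$ for every $s$. Substituting one argument at a time, we see that a polynomial of degree at most $D'$ which vanishes on $B_1\times\dots\times B_t$ also vanishes at $(\bar v_i,\dots,\bar v_i)$.

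Let $\bar\bv_i=(\bar v_i,\dots,\bar v_i)\in P_i^p$. Let $\mathcal H^0$ and $\mathcal H^1$ be the sets of $p$-tuples of distinct vertices of $P_i$ that form independent sets and cliques, respectively. We claim that for some $\epsilon\in\{0,1\}$, every polynomial of degree at most $D$ that vanishes on $\mathcal H^\epsilon$ vanishes at $\bar\bv_i$. If not, take $f_0,f_1$ of degree at most $D$ with $f_\epsilon=0$ on $\mathcal H^\epsilon$ and $f_\epsilon(\bar\bv_i)=1$. The polynomial
\[\prod_{1\le s_1<\dots<s_p\le t}(f_0f_1)(v_{s_1},\dots,v_{s_p})\]
has degree at most $D'$. It vanishes on $B_1\times\dots\times B_t$ by the choice of $t$, yet it equals $1$ at $(\bar v_i,\dots,\bar v_i)$, a contradiction.

Write $\mathcal H_i$ for this family $\mathcal H^\epsilon$. By linear duality there is $m_i:\mathcal H_i\cup\{\bar\bv_i\}\to\F_p$ with $m_i(\bar\bv_i)=1$ and
\begin{equation}\label{design}
\sum_{\bv}m_i(\bv)f(\bv)=0\qquad\text{for every polynomial $f$ of degree at most $D$.}
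\end{equation}
After relabelling, the value of $\epsilon$ is the same for $i=1,\dots,M$.

Consider choices of blocks $\bv_i=(v_{i,1},\dots,v_{i,p})\in\mathcal H_i\cup\{\bar\bv_i\}$ for $i\le M$, and define
\[F=\prod_{i=1}^M\prod_{s=1}^p\Bigg(1-\bigg(\sum_{i'\ne i}\sum_{s'=1}^pA(v_{i,s},v_{i',s'})\bigg)^{p-1}\Bigg).\]
Thus $F=1$ if all the inner sums vanish, and $F=0$ otherwise. A block $\bar\bv_i$ contributes $0$ to the inner sums of the other blocks. In particular, $F=1$ when $\bv_i=\bar\bv_i$ for all $i$.

Take a choice with $F=1$ for which $Z=\{i:\bv_i=\bar\bv_i\}$ is as small as possible, and suppose that $|Z|>M/2$. Expand $F$ into monomials in the entries $A(v_{i,s},v_{i',s'})$. Each monomial has at most $p^2M$ factors, and each factor involves two blocks. So some block indexed by $Z$ is involved in at most $D$ factors. Keep the blocks outside $Z$ fixed, and sum $F\prod_{i\in Z}m_i(\bv_i)$ over all choices of the blocks in $Z$. By \eqref{design}, every monomial contributes $0$. But by minimality of $Z$, the only nonzero term of the sum is the original choice, which contributes $1$. Hence $|Z|\le M/2$.

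Now delete the blocks in $Z$, which does not change the other inner sums. At least $pM/2\ge M$ distinct vertices remain. Each has $0\pmod p$ neighbours outside its block and $\epsilon(p-1)$ neighbours inside it, so they form a balanced set. \qed

\section{Proof of Proposition 2.2}

We twice use a Cauchy--Schwarz estimate familiar from two-source extractors \cite{cg}. Let $t_1,\dots,t_k$ be independent samples from $\mu$, and let $\alpha,\alpha'$ be i.i.d.\ random variables independent of them. For any $\F_p$-valued functions $\tau_\alpha$ and any $|f|,|g|\le1$,
\begin{equation}\label{cs}
\bigg|\E f(\alpha)g(t_1,\dots,t_k)\chi\Big(\sum_i\tau_\alpha(t_i)\Big)\bigg|^2\le\E_{\alpha,\alpha'}\big|\E_{t\sim\mu}\chi(\tau_\alpha(t)-\tau_{\alpha'}(t))\big|^k.
\end{equation}

We first control the edges inside a random set.

\begin{lem}\label{inside}
There is $\kappa>0$ such that the following holds for all large $h$. Suppose that $G$ has no balanced set of size at least $\kappa h$. Let $t_1,\dots,t_h$ be independent samples from a measure $\mu$ on $V(G)$ with $\max\mu\le h^{-2}$. Then for all nonzero $c\in\F_p$ and all $\phi:V(G)\to\F_p$,
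\[\bigg|\E\chi\Big(c\sum_{i<i'}A(t_i,t_{i'})+\sum_i\phi(t_i)\Big)\bigg|\le e^{-\kappa h}.\]
\end{lem}

\begin{proof}
Let $g=\lfloor h/2\rfloor$, and condition on $t_h$ if $h$ is odd. By \eqref{cs}, it suffices to bound $\E|\E_t\chi(c\tau(t))|^g$, where $\tau(t)=\sum_{i\le g}(A(t_i,t)-A(t_i',t))$ and the $t_i'$ are further samples. For fixed $\tau$, let $\theta\ge1/p$ be the largest probability of a value of $\tau(t)$. Then $|\E_t\chi(c\tau(t))|\le1-\Omega(1-\theta)\le\theta^\beta$ for some constant $\beta\in(0,1]$. So let $Q$ be a list of $l=\lfloor\beta g\rfloor$ new samples. It suffices to show that
\begin{equation}\label{const}
\P(\tau\text{ is constant on }Q)\le e^{-\Omega(l)}.
\end{equation}

We first observe that every set $U$ of $l$ vertices has disjoint subsets $I,I'$ of equal size $\varrho>l/(8p^2)$ with $A[I,I']$ invertible. Indeed, take such a pair with $\varrho$ maximal, and suppose that $\varrho\le l/(8p^2)$. For $v,w\in U\setminus(I\cup I')$ put
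\[A_0(v,w)=A[v,I']\,A[I,I']^{-1}A[I,w].\]
By maximality, $A(v,w)=A_0(v,w)$ whenever $v\ne w$. At least $l/(2p)$ of these vertices $v$ share a value $A_0(v,v)=\lambda$. By Olson's theorem \cite{olson}, any $(p-1)d+1$ elements of $\F_p^d$ have a nonempty subsequence with sum zero. Applying this repeatedly, we find a set $U'$ containing all but at most $(p-1)(\varrho+1)$ of those vertices with $\sum_{w\in U'}(A[I,w],1)=0$. Then $U'$ is balanced, with degrees congruent to $-\lambda$, and $|U'|\ge l/(4p)$. This is impossible if $\kappa$ is small.

Next let $Q'$ be another list of $l$ samples, and put $\gamma=1/(72p^2)$. We claim that
\begin{equation}\label{rank}
\P(\rk A[Q',Q]\le\gamma l)\le e^{-\Omega(l)}.
\end{equation}
Except with probability $2^{2l}(2l/h^2)^l$, the $2l$ samples include $l$ distinct vertices, and hence a pair $I,I'$ as above. Given the unordered samples, $(Q,Q')$ is a random bisection. At the cost of a factor $2l+1$ in probability, we may instead assign the samples by fair coins. With probability $1-e^{-\Omega(l)}$, a third of $I$ goes to $Q'$. Choose a column basis inside $I'$ for these rows. With probability $1-e^{-\Omega(l)}$, a third of that basis goes to $Q$. The rank is then at least $\varrho/9>\gamma l$, proving \eqref{rank}.

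Call $Q$ \emph{spread} if, for $t\sim\mu$, the vector $A[t,Q]$ lies in each affine subspace of dimension at most $\gamma l/3$ with probability at most $1-\gamma/6$. If $Q$ is not spread, Markov's inequality gives $\rk A[Q',Q]\le\gamma l$ with conditional probability at least $1/2$. So $Q$ is spread with probability $1-e^{-\Omega(l)}$.

Fix a spread $Q$, and reveal the vectors $w_i=A[t_i,Q]-A[t_i',Q]$ in order. Until their span has dimension greater than $\gamma l/3$, each leaves it with probability at least $\gamma/6$. Thus they have rank $\Omega(l)$ with probability $1-e^{-\Omega(l)}$. Swapping $t_i$ with $t_i'$ negates $w_i$, and a randomly signed sum of vectors of rank $d$ takes any given value with probability at most $2^{-d}$. Summing over the $p$ constant vectors gives \eqref{const}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{mix}]
Take a large constant $N$, and then $C_2$ large in terms of $N$. Suppose that there is no balanced set of size at least $b/C_2$. We may assume that $j=\lfloor b/(C_2\log^2b)\rfloor$. By Parseval $p^b(\max\mu)^{2j}\le2$, so $\max\mu\le b^{-3}$.

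Let $m$ be the largest multiple of $p$ not exceeding $b/N$, and take disjoint sets $V_1,\dots,V_m\subset V$ of size $N$. Let $s\in\{m-2,m\}$. Independently choose $v_l\in V_l$ uniformly for $l\le m$, and $t_i\sim\mu$ for $i\le s$. For an entry $z$ of the list $v_1,\dots,v_m,t_1,\dots,t_s$, let $d(z)$ be the sum of $A(z,z')$ over the other entries $z'$. We will show that for every $\lambda:V(G)\to\F_p$,
\begin{equation}\label{goal}
\tfrac12p^{-m-s}\le\P\big(d(z)=\lambda(z)\text{ for all entries }z\big)\le\tfrac32p^{-m-s}.
\end{equation}

This suffices. For $s=m$, all the $d(z)$ vanish with probability at least $p^{-2m}/2$. Conditional on $t_1=t_2=t$, the upper bound with $s=m-2$ and $\lambda=-2A(\cdot,t)$ shows that they vanish with probability at most $\frac32p^{2-2m}$. So outcomes with a repeated vertex contribute only $O(m^2b^{-3}p^{-2m})$. Some outcome is therefore a balanced set of size $2m\ge b/C_2$, a contradiction.

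For $x\in\F_p^m$ and $y\in\F_p^s$, put
\[\Theta(x,y)=\E\chi\Big(\sum_lx_l(d(v_l)-\lambda(v_l))+\sum_iy_i(d(t_i)-\lambda(t_i))\Big).\]
By Fourier inversion, \eqref{goal} follows once we show that $\sum_{(x,y)\ne(0,0)}|\Theta(x,y)|\le1/2$. Note that $A(v_l,t_i)$ has coefficient $x_l+y_i$ in the phase, and $A(t_i,t_{i'})$ has coefficient $y_i+y_{i'}$.

Given $y$, let $c$ be a most frequent entry, let $J=\{i:y_i\ne c\}$, and let $k=|J|$. Then $s-k\ge m/(2p)\ge2j$. For $c'\in\F_p$, let $\xi_{x,c'}(\bv)\in\F_p^V$ have entry $x_l+c'$ at each $v_l$ and zeros elsewhere. We need two estimates.

First, suppose that $k\ge1$. Then $y$ has two different values that each occur at least $k/p$ times. For one of them, say $c'$, at least $m/2$ of the numbers $x_l+c'$ are nonzero. Condition on the $t_i$ with $y_i\ne c'$ and apply \eqref{cs} with $\alpha=\bv$. This gives
\[|\Theta(x,y)|^2\le\E\,|\hat\mu(\xi_{x,c'}(\bv)-\xi_{x,c'}(\bv'))|^{k/p}.\]
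The argument of $\hat\mu$ takes each value with probability at most $N^{-m/2}$. So mixing and Jensen's inequality give
\begin{equation}\label{first}
|\Theta(x,y)|^2\le(2N^{-m/2})^{\min(1,\,k/(2pj))}.
\end{equation}

Second, condition on $(t_i)_{i\in J}$ and define
\[F(\xi)=\E\chi\bigg(2c\sum_{\substack{i<i'\\ i,i'\notin J}}A(t_i,t_{i'})+\sum_{i\notin J}\big(\phi(t_i)+\xi\cdot u_{t_i}\big)\bigg),\]
where $\phi(t)=\sum_{i\in J}(c+y_i)A(t,t_i)-c\lambda(t)$. Then $|\Theta(x,y)|\le\E|F(\xi_{x,c}(\bv))|$. Write $|\xi|$ for the size of the support of $\xi$. Call $\xi$ \emph{thin} if it is supported on $\bigcup V_l$ and has at most one nonzero entry in each $V_l$. A thin $\xi$ can equal $\xi_{x,c}(\bv)$ for just one $x$, and then does so with probability $N^{-|\xi|}$. Hence, for any real $w$,
\begin{equation}\label{second}
\sum_{x:\ |x+c\mathbf 1|>w}|\Theta(x,y)|\le\E\sum_{\xi\text{ thin},\ |\xi|>w}N^{-|\xi|}|F(\xi)|.
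\end{equation}
We now sum over $y$ in three cases.

Suppose that $k\ge2pj$ (Case 1). By \eqref{first}, all such pairs $(x,y)$ together contribute at most $2p^{2m}N^{-m/4}=o(1)$.

Suppose that $k<2pj$ and $c\ne0$ (Case 2). There are $\exp(O(j\log m))=e^{o(m)}$ such $y$. Parseval and the triangle inequality give $\sum_\xi|F(\xi)|^2\le\sum_\xi|\hat\mu(\xi)|^{2(s-k)}\le2$. As $2c\ne0$ and $C_2$ is large, Lemma~\ref{inside} gives $\max|F|\le e^{-\kappa m/(2p)}$. Also $\sum_{\xi\text{ thin}}N^{-3|\xi|/2}\le e^{pm/\sqrt N}$. By \eqref{second} with $w=-1$ and H\"older's inequality,
\[\sum_x|\Theta(x,y)|\le e^{pm/\sqrt N}\big(2e^{-\kappa m/(2p)}\big)^{1/3}=e^{-\Omega(m)},\]
because $N$ is large. So this case contributes $o(1)$.

Finally, suppose that $k<2pj$ and $c=0$ (Case 3). For each $k$ there are at most $(pm)^k$ such $y$. Now $F(\xi)=(\E_t\chi(\phi(t)+\xi\cdot u_t))^{s-k}$. Since $s-k\ge2j$, Parseval and the triangle inequality give $\sum_\xi|F(\xi)|\le\sum_\xi|\hat\mu(\xi)|^{2j}\le2$. By \eqref{second}, the pairs with $|x|>k\log m$ contribute at most
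\[\sum_{k\ge0}(pm)^k\cdot2N^{-(1+k\log m)/2}\le4N^{-1/2}.\]
The remaining pairs other than $(0,0)$ have $k\ge1$ and $|x|\le k\log m$. For each $k$ there are at most $\exp(4k\log^2m)$ of them. By \eqref{first} and the choice of $C_2$, each has $|\Theta(x,y)|\le e^{-km/(pj)}\le\exp(-10k\log^2m)$. They contribute $o(1)$.

The total is at most $4N^{-1/2}+o(1)\le1/2$, as required.
\end{proof}

\section{Proof of Proposition 2.3}

We will build a random vector $\Xi\in\F_p^T$ that is close to uniform but on which $\hat\mu_0$ is not too small, where $\mu_0$ is the uniform measure on $X$. We use Natarajan's lemma \cite{natarajan}: if $\Lambda\subset\F_p^V$ and $|\Lambda|\ge2$, then there is a nonempty $J\subset V$ with $|\Lambda|\le(p^2|V|)^{|J|}$ such that the projection of $\Lambda$ to $J$ contains a product of two-element sets. Choose an integer $r=O(\log b)$ with $p\cos(\pi/p)^{2r}\le1/b$.

Start with $V_0=T$ and $\mu_0$. Given $V_i$ and $\mu_i$, stop if $|V_i|<a$. Otherwise put $j=\lfloor|V_i|/K\rfloor$, and list the nonzero vectors $\xi_1,\xi_2,\dots$ of $\F_p^{V_i}$ in decreasing order of $|\hat\mu_i|$. Since $\mu_i$ does not mix and $\sum_{k\ge1}(k+1)^{-2}<1$, some $k$ has $|\hat\mu_i(\xi_k)|^{2j}>(k+1)^{-2}$. Let $\Lambda=\{0,\xi_1,\dots,\xi_k\}$, and let $J_i\subset V_i$ be given by Natarajan's lemma. Every $\xi\in\Lambda$ satisfies
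\[|\hat\mu_i(\xi)|\ge|\Lambda|^{-1/j}\ge\eta_i:=(p^2b)^{-2K|J_i|/|V_i|}.\]

Choose a random $\xi\in\Lambda$ whose coordinates in $J_i$ are independent, each uniform on two values. Put
\[g_i(x)=\E_\xi\,\frac{|\hat\mu_i(\xi)|}{\hat\mu_i(\xi)}\,\chi(\xi\cdot u_x).\]
Then $\E_{\mu_i}g_i\ge\eta_i$, and so $\E_{\mu_i}|g_i|^{2r}\ge\eta_i^{2r}$. Let $\mu_{i+1}$ be the probability measure proportional to $|g_i|^{2r}\mu_i$, and let $V_{i+1}=V_i\setminus J_i$.

When the process stops, we have $\sum_i|J_i|>b-a$ and $\sum_i|J_i|/|V_i|\le\sum_{k\le b}1/k$. Therefore
\begin{equation}\label{mass}
\E_{\mu_0}\prod_i|g_i|^{2r}=\prod_i\E_{\mu_i}|g_i|^{2r}\ge\prod_i\eta_i^{2r}\ge e^{-L_0},\qquad L_0=O(K\log^3b).
\end{equation}

Let $\zeta_i$ be an alternating sum of $2r$ independent copies of the random vector from step $i$, independently for each $i$, and put $\Xi=\sum_i\zeta_i$. Expanding the product in \eqref{mass} shows that $\E|\hat\mu_0(\Xi)|\ge e^{-L_0}$.

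The coordinates of $\zeta_i$ in $J_i$ are independent. By the choice of $r$, each takes any given value with probability at most $(1+1/b)/p$. Moreover, $\zeta_{i'}$ vanishes on $J_i$ whenever $i'>i$. Revealing the $\zeta_i$ in order, we find that $\Xi$ takes any given value with probability at most $ep^{a-b}$. Hence
\[\sum_z\P(u_{x_1}+\dots+u_{x_a}=z)^2=p^{-b}\sum_\xi|\hat\mu_0(\xi)|^{2a}\ge\frac{\E|\hat\mu_0(\Xi)|^{2a}}{ep^a}\ge\frac{e^{-2aL_0}}{ep^a}.\]
The largest term $\P(u_{x_1}+\dots+u_{x_a}=z)$ is at least the left-hand side. \qed

\section{Proof of Proposition 2.4}

We write $H$ for Shannon entropy and $H_2$ for the binary entropy function. Let $i=\lfloor a/(10^5L)\rfloor$. For a probability measure $\nu$ on $X$, let $h(\nu)$ be the entropy of the sum of $i$ independent vectors $u_x$ with $x\sim\nu$, and put
\[\Psi(\nu)=\frac{h(\nu)}{i}+\frac{\ell-H(\nu)}{2}.\]
We show that $\Psi$ takes a small value, and then study its minimiser.\footnote{Conditioning on an initial segment to reduce correlations is the pinning technique, as in \cite{rt}. Minimising an entropy functional and then conditioning on a sum is an idea from the work of Gowers, Green, Manners and Tao \cite{ggmt}.} Both steps use the following lemma.

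\begin{lem}\label{couple}
Let $W$ be a discrete random variable. Let $y_1,\dots,y_i$ be random elements of $X$ which, given $W$, all have the same distribution $\nu_W$. Suppose that $0<\delta\le1/2$ and
\[iH(y_1\mid W)-H(y_1,\dots,y_i\mid W)\le2\delta^2i.\]
Then $\E h(\nu_W)\le H(u_{y_1}+\dots+u_{y_i}\mid W)+i(H_2(\delta)+2\delta\ell)$.
\end{lem}

\begin{proof}
Marton's inequality \cite{marton} says that a distribution on $X^i$ with relative entropy $D$ from a product measure can be coupled with that measure so that they differ in at most $\sqrt{iD/2}$ coordinates in expectation. Apply it for each value of $W$. By Jensen's inequality, we obtain $y_1',\dots,y_i'$ which given $W$ are independent with law $\nu_W$, and which differ from $y_1,\dots,y_i$ in at most $\delta i$ coordinates in expectation. The vector $\sum_l(u_{y'_l}-u_{y_l})$ is determined by those coordinates and the pairs $(y_l,y_l')$ there. So its entropy is at most $i(H_2(\delta)+2\delta\ell)$.
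\end{proof}

\begin{proof}[Proof of Proposition~\ref{struct}]
Condition $(x_1,\dots,x_a)$ on the popular value of the sum. The result is an exchangeable tuple of entropy at least $a\ell-La$. Put $g_l=H(x_{l+1}\mid x_1,\dots,x_l)$ for $0\le l<a$. These numbers are non-increasing and at most $\ell$, and $\sum_l(\ell-g_l)\le La$. Hence $g_l\ge\ell-2L$ for $l\le a/2$. By pigeonhole, there is $l$ with $l+i\le a/2$ and $g_l-g_{l+i}\le2\cdot10^{-4}$.

Let $W=(x_1,\dots,x_l)$, $B=(x_{l+1},\dots,x_{l+i})$ and $B'=(x_{l+i+1},\dots,x_a)$. Given $W$, the sum of the vectors indexed by $B$ is determined by each of $B$ and $B'$. So its conditional entropy is at most
\[I(B;B'\mid W)\le\sum_{l'\ge l}(\ell-g_{l'})\le La.\]
Since $H(B\mid W)\ge ig_{l+i}$, Lemma~\ref{couple} applies to $B$ with $\delta=1/100$. For large $C_4$ it gives
\[\E\Psi(\nu_W)\le La/i+1+\ell/50+L\le\ell/4.\]

Now let $\nu$ minimise $\Psi$. Then $\Psi(\nu)\le\ell/4$, and so $H(\nu)\ge\ell/2$. Let $y_1,y_2,\dots$ be independent samples from $\nu$, and put $s_k=u_{y_1}+\dots+u_{y_k}$. The numbers
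\[\Delta_k=H(s_k)-H(s_{k-1})=I(y_1;s_k)\]
are non-increasing and lie in $[0,\ell]$. Let $\delta=1/(1000\ell)$. By pigeonhole, there is $k$ with $2i\le k=O(i\ell^3)$ and $\Delta_{k-i}-\Delta_k\le2\delta^2$.

This time take $W=s_k$. We have
\[I(y_1,\dots,y_i;W)=I(s_i;W)=H(s_k)-H(s_{k-i})\in[i\Delta_k,\ i\Delta_{k-i}].\]
It follows that $iH(y_1\mid W)-H(y_1,\dots,y_i\mid W)\le2\delta^2i$, and that $H(s_i\mid W)\le h(\nu)-i\Delta_k$. Also $\E H(\nu_W)=H(\nu)-\Delta_k$, and $H_2(\delta)+2\delta\ell\le0.01$. Minimality and Lemma~\ref{couple} now give
\[\Psi(\nu)\le\E\Psi(\nu_W)\le\Psi(\nu)-\Delta_k+0.01+\Delta_k/2.\]
Hence $\Delta_k\le0.02$.

Let $k'=\lceil10k\ell\rceil=O(a\ell^4)$, so that $H(s_{k'})\le k\ell+0.02k'\le0.12k'$. Take further independent samples $y_l'\sim\nu$, and let $\varrho$ be the rank of the differences $u_{y_l}-u_{y'_l}$ for $l\le k'$. Given the unordered pairs $\{y_l,y_l'\}$, the sum $s_{k'}$ has entropy at least $\varrho\log2$. Thus $\E\varrho\le k'/4$, and one of the differences lies in the span of its predecessors with probability at least $3/4$.

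So some subspace of dimension less than $k'$ contains $u_y-u_{y'}$ with probability at least $3/4$. Therefore, for one of its cosets, the set $X'$ of those $x$ with $u_x$ in the coset has $\nu(X')\ge3/4$. Finally,
\[\ell/2\le H(\nu)\le\log2+\tfrac34\log|X'|+\ell/4,\]
which gives $|X'|\ge|X|^{1/4}$. The vectors $u_x$ with $x\in X'$ span a subspace of dimension at most $k'$.
\end{proof}

We end by noting where the argument falls short of the conjectures. Propositions~\ref{lowrank} and~\ref{mix} lose only polynomial factors, so the exponent $1/10$ comes from the passage from slow mixing to low rank, which we have not optimised. We do not know whether $f(G,0,3)\ge n^{\Omega(1)}$ for all $n$-vertex graphs. Composite moduli also remain open, as our proof works over a field.

\end{document}
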